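\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\gene}{\mathcal L}
\newcommand{\act}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\rho^{\mathrm{ini}}}
\newcommand{\cO}{\mathcal O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of hydrodynamics for the open FEP]{A short proof of the hydrodynamic limit for the open Facilitated Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

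\begin{abstract}
Da Cunha, Erignoux and Simon proved that the symmetric \emph{facilitated exclusion process} on $\{1,\dots,N-1\}$, coupled to constrained reservoirs of strength $N^{-\theta}$, follows in the diffusive scaling a fast diffusion equation with Dirichlet, Robin or Neumann boundary conditions. We give a short, self-contained proof of this theorem for all $\theta\in\R$. It applies Dynkin's formula to a linear and to a quadratic function of the configuration, and uses no invariant or reference measure, no relative entropy and no block estimate. The nonlinearity of the equation is read off from the fact that a particle next to another particle is active. A brief additional argument covers arbitrary initial profiles, for which the limit is the Stefan problem conjectured by these authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The facilitated exclusion process}

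Kinetically constrained lattice gases are simple microscopic models for media in which a mobile phase and a frozen phase coexist. One of the most studied is the \emph{facilitated exclusion process} (FEP) of \cite{RPV}. In its symmetric one-dimensional version, a particle is \emph{active} when it has an occupied neighbour, and only active particles may jump to an adjacent empty site. Below density $\frac12$ the system eventually freezes. Above it, the system settles in the \emph{ergodic component}, where no two adjacent sites are empty.

On the torus, the hydrodynamic limit was obtained in \cite{BESS} for supercritical profiles and in \cite{BES} for general ones, where it is a Stefan problem. Other proofs map the FEP to a zero-range process \cite{ESZ} or, on a segment with closed ends, to a simple exclusion process \cite{DX}. These mappings use the conservation of the number of particles.

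\subsection{Reservoirs and macroscopic limit}

Da Cunha, Erignoux and Simon \cite{DES} put the FEP between two reservoirs of parameters $\alpha$ and $\beta$, acting at speed $\kappa N^{-\theta}$. They showed that, from a suitable ergodic initial state, the density of particles converges to the solution of
\[
\partial_t\rho=\partial_u^2\act(\rho),\qquad \act(\rho)=\frac{2\rho-1}{\rho}.
\]
The boundary conditions are of Dirichlet, Robin or Neumann type according as $\theta<1$, $\theta=1$ or $\theta>1$, as for the simple exclusion process \cite{BMNS}, but they bear on the \emph{active density} $\act(\rho)$.

Their proof, the only one we know of, adapts the entropy method of \cite{GPV}. It builds a Markovian approximation of the stationary state and establishes its local equilibrium, decorrelation and quasi-reversibility properties. These lead to Dirichlet form bounds, to the one-block and two-blocks estimates, to a replacement lemma at the boundary and to an energy estimate. We prove the same theorem without any of these constructions.

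\subsection{Strategy of the proof and outline}

Let $\eta_x$ be the occupation variable of site $x$, and $h_x$ the indicator that $x$ holds an active particle. Both fields are bounded, so they have weak limit points $\rho$ and $g$. Dynkin's formula for linear functions of $\eta$ gives $\partial_t\rho=\partial_u^2g$, together with the boundary conditions. The real task is to show that $g=\act(\rho)$.

Our starting point is that, in an ergodic configuration,
\begin{equation}\label{eq:idea}
\eta_y\,h_{y\pm1}=\eta_y\,\eta_{y\pm1}=\eta_y+\eta_{y\pm1}-1 .
\end{equation}
At distance one, the product of $\eta$ and $h$ is therefore an affine function of $\eta$, with weak limit $2\rho-1$. The same product, averaged over distances of order $\eps N$, tends to $\rho g$ as $N\to\infty$ and then $\eps\to0$. A summation by parts shows that the difference between the two is, up to small errors, the drift of an explicit quadratic function of size $\cO(\eps)$. Its time integral is thus negligible, and $\rho g=2\rho-1$.

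The closest earlier argument is the Young measure method of Varadhan \cite{Var} and Funaki \cite{Fun}, applied to the periodic FEP in \cite{BES}. There, a quadratic function of the configuration takes the place of the two-blocks estimate, but a one-block estimate and a description of the stationary measures are still required. What we add is that \eqref{eq:idea} makes these unnecessary. The generator computation is modelled on that of the two-point function of the simple exclusion process \cite{Spo}, and the small correction of the test functions at the boundary is in the spirit of \cite{JL}. We use without proof only textbook facts: Dynkin's formula, Doob's inequality, weak compactness in $L^2$, and the eigenfunction expansion of $-\partial_u^2$ on an interval.

Section \ref{sec:model} presents the model and the results, and Section \ref{sec:tools} the tools. In Section \ref{sec:proof} we deduce the hydrodynamic limit from two lemmas, which are proved in Sections \ref{sec:linear} and \ref{sec:quadratic}. The facts we need on weak solutions are proved in Appendix \ref{sec:pde}. Section \ref{sec:stefan} treats non-ergodic initial states and is not needed for the main theorem.

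\subsection{General notations}

\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2=L^2([0,1])$, and $\mathcal H^1$, $\mathcal H^1_0$ are the usual Sobolev spaces on $[0,1]$.
\item A function of time and space is written $f_t(u)$. In a convolution $*$, functions on $[0,1]$ are extended by zero.
\item $o(1)$ is a quantity which tends to $0$ as $N\to\infty$, uniformly in the configuration and in the lattice site, all other parameters being fixed.
\end{itemize}

\section{Model and main results}\label{sec:model}

\subsection{Definition of the model}

Fix $\alpha,\beta\in(0,1)$, $\kappa>0$, $\theta\in\R$ and $T>0$. For $N\ge4$ let $\Lambda_N=\{1,\dots,N-1\}$ and $\Omega_N=\{0,1\}^{\Lambda_N}$, with the convention $\eta_0=\alpha$, $\eta_N=\beta$. The generator of \cite{DES} is
\begin{multline*}
\gene_Nf(\eta)=\sum_{x=1}^{N-2}c_{x,x+1}(\eta)\big[f(\eta^{x,x+1})-f(\eta)\big]\\
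+\frac{\kappa}{N^\theta}\Big(b_\ell(\eta)\big[f(\eta^1)-f(\eta)\big]+b_r(\eta)\big[f(\eta^{N-1})-f(\eta)\big]\Big).
\end{multline*}
Here $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged, $\eta^x$ is $\eta$ with the value at $x$ flipped, and the rates, all in $[0,1]$, are
\begin{gather*}
c_{x,x+1}=\eta_{x-1}\eta_x(1-\eta_{x+1})+(1-\eta_x)\eta_{x+1}\eta_{x+2},\\
b_\ell=\alpha(1-\eta_1)+(1-\alpha)\eta_1\eta_2,\qquad
b_r=\beta(1-\eta_{N-1})+(1-\beta)\eta_{N-1}\eta_{N-2}.
\end{gather*}
We denote by $\eta(t)$ the process with generator $N^2\gene_N$, by $\Prob_\nu$ its law when started from $\nu$, and we set $\kappa_N=\kappa N^{1-\theta}$.

For $x\in\Lambda_N$ let
\[
h_x=\eta_x\,(\eta_{x-1}+\eta_{x+1}-\eta_{x-1}\eta_{x+1})\in[0,1].
\]
The two terms of $c_{x,x+1}$ are $h_x-\eta_x\eta_{x+1}$ and $h_{x+1}-\eta_x\eta_{x+1}$. Moreover $h_1=\alpha\eta_1+(1-\alpha)\eta_1\eta_2$, and symmetrically at $N-1$. This gives the known \emph{gradient relations}
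\begin{equation}\label{eq:gradient}
\begin{gathered}
c_{x,x+1}\,(\eta_x-\eta_{x+1})=h_x-h_{x+1}\qquad(1\le x\le N-2),\\
b_\ell\,(1-2\eta_1)=\alpha-h_1,\qquad b_r\,(1-2\eta_{N-1})=\beta-h_{N-1}.
\end{gathered}
\end{equation}

\subsection{Ergodic configurations}\label{sec:ergodic}

For $1\le x\le N-2$ let $q_x=(1-\eta_x)(1-\eta_{x+1})$. The \emph{ergodic component} is
\[
\mathcal E_N=\{\eta\in\Omega_N:\ q_x=0\text{ for all }1\le x\le N-2\}.
\]
A particle can leave the pair $\{x,x+1\}$, for another site or for a reservoir, only when both sites of the pair are occupied. Hence $q_x(\eta(t))$ is non-increasing in $t$, and in particular $\mathcal E_N$ is stable under the dynamics.

If $\eta_x=1$ then $h_{x+1}=\eta_{x+1}$, and if $\eta_{x+1}=1$ then $h_x=\eta_x$. Every configuration therefore satisfies
\begin{equation}\label{eq:contact}
\eta_xh_{x+1}=\eta_{x+1}h_x=\eta_x\eta_{x+1}=\eta_x+\eta_{x+1}-1+q_x\qquad(1\le x\le N-2).
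\end{equation}

\subsection{Main results}

\subsubsection{Initial distribution}

Probability measures $\nu^N$ on $\Omega_N$ are \emph{associated} with a measurable profile $\ini:[0,1]\to[0,1]$ if, for every continuous $G$, the sum $\frac1N\sum_xG(\frac xN)\eta_x$ converges to $\langle\ini,G\rangle$ in $\nu^N$-probability.

In \cite{DES}, the profile $\ini$ is continuous with values in $(\frac12,1]$, and the initial law $\nu_0^N$ is the following one. Put $r_x=\ini(\frac xN)$. Under $\nu^N_0$, the sequence $(\eta_x)_{x\in\Lambda_N}$ is a Markov chain with $\eta_1\sim\mathrm{Ber}(r_1)$ and
\[
\nu_0^N(\eta_{x+1}=1\,|\,\eta_x=0)=1,\qquad
\nu_0^N(\eta_{x+1}=1\,|\,\eta_x=1)=\frac{r_x+r_{x+1}-1}{r_x}.
\]
This law is concentrated on $\mathcal E_N$, and
\[
\E[\eta_{x+1}-r_{x+1}\,|\,\eta_1,\dots,\eta_x]=-\frac{1-r_{x+1}}{r_x}\,(\eta_x-r_x).
\]
So $\eta_x$ has mean $r_x$, and $|\mathrm{Cov}(\eta_x,\eta_y)|\le(\frac{1-r_*}{r_*})^{|x-y|}$ with $r_*=\min\ini>\frac12$. By Chebyshev's inequality, $\nu^N_0$ is associated with $\ini$.

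\subsubsection{Hydrodynamic equations}

Let $\act(r)=(2r-1)/r$ for $r\in[\frac12,1]$, and $\act(r)=0$ for $r\in[0,\frac12]$. This function is continuous and non-decreasing. We use the notions of solution of \cite{DES}.

\begin{definition}[Weak solutions]\label{def:weak}
Let $\rho:[0,T]\times[0,1]\to[0,1]$ be measurable. Write $a_s=\act(\rho_s)$ and
\[
I_t(G)=\langle\rho_t,G_t\rangle-\langle\ini,G_0\rangle-\int_0^t\langle\rho_s,\partial_sG_s\rangle\diff s .
\]
We call $\rho$ a \emph{weak solution} of $\partial_t\rho=\partial_u^2\act(\rho)$ with initial condition $\ini$ if $a\in L^2([0,T],\mathcal H^1)$ and the condition corresponding to $\theta$ below holds.
\begin{itemize}
\item \emph{Dirichlet case, $\theta<1$.} We have $a_s(0)=\alpha$ and $a_s(1)=\beta$. Moreover, for all $t\in[0,T]$ and all $G\in\mathcal C^{1,2}([0,T]\times[0,1])$ such that each $G_s$ has compact support in $(0,1)$,
\begin{equation}\label{eq:dirichlet}
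I_t(G)=\int_0^t\langle a_s,\partial_u^2G_s\rangle\diff s .
\end{equation}
\item \emph{Robin case, $\theta=1$.} For all $t\in[0,T]$ and all $G\in\mathcal C^{1,2}([0,T]\times[0,1])$,
\begin{multline}\label{eq:robin}
I_t(G)=\int_0^t\Big\{\langle a_s,\partial_u^2G_s\rangle+a_s(0)\partial_uG_s(0)-a_s(1)\partial_uG_s(1)\\
+\kappa\big(\alpha-a_s(0)\big)G_s(0)+\kappa\big(\beta-a_s(1)\big)G_s(1)\Big\}\diff s .
\end{multline}
\item \emph{Neumann case, $\theta>1$.} The same holds with $0$ in place of $\kappa$.
\end{itemize}
\end{definition}

The boundary values of $a_s$ are traces, defined for almost every $s$. The Dirichlet conditions amount to $\rho_s(0)=\frac1{2-\alpha}$ and $\rho_s(1)=\frac1{2-\beta}$, and they hold for every $s$ once $\rho$ is modified on the null set $[0,T]\times\{0,1\}$. Two solutions are identified if they agree in $L^2$ at every time.

\subsubsection{Hydrodynamic limits}

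The main theorem of \cite{DES} is the case $\nu^N=\nu_0^N$ of the following statement.

\begin{theorem}[Hydrodynamic limit]\label{thm:main}
Let $\theta\in\R$, and let $\nu^N$ be probability measures concentrated on $\mathcal E_N$ and associated with a profile $\ini$. There is a unique weak solution $\rho$ in the sense of Definition \ref{def:weak}. It satisfies $\rho\ge\frac12$ almost everywhere, and for all $t\in[0,T]$, all $\delta>0$ and all continuous $G:[0,1]\to\R$,
\begin{equation}\label{eq:hdl}
\lim_{N\to\infty}\Prob_{\nu^N}\bigg(\Big|\frac1N\sum_{x\in\Lambda_N}G\Big(\frac xN\Big)\eta_x(t)-\langle\rho_t,G\rangle\Big|>\delta\bigg)=0 .
\end{equation}
\end{theorem}

The same method settles the case of general profiles, which was conjectured in \cite{DES}. Since $\act$ vanishes on $[0,\frac12]$, the equation is then a Stefan problem.

\begin{theorem}[Arbitrary initial states]\label{thm:stefan}
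Let $\theta\in\R$, and let $\nu^N$ be any probability measures on $\Omega_N$ associated with a profile $\ini:[0,1]\to[0,1]$. There is a unique weak solution $\rho$, and \eqref{eq:hdl} holds.
\end{theorem}

\section{Test functions and martingale estimates}\label{sec:tools}

\subsection{Stationary profile and eigenfunctions}

Let $\gamma:[0,1]\to[0,1]$ be the affine function
\[
\gamma(u)=\begin{cases}
\alpha+(\beta-\alpha)u&\text{if }\theta<1,\\
\alpha+(\beta-\alpha)\frac{\kappa u+1}{\kappa+2}&\text{if }\theta=1,\\
\frac{\alpha+\beta}2&\text{if }\theta>1.
\end{cases}
\]
For $\theta=1$, its slope is
\begin{equation}\label{eq:slope}
\gamma'=\kappa\big(\gamma(0)-\alpha\big)=\kappa\big(\beta-\gamma(1)\big).
\end{equation}
Let $\mathcal V=\mathcal H^1_0$ if $\theta<1$ and $\mathcal V=\mathcal H^1$ otherwise. For $f,G\in\mathcal V$ set
\[
\mathcal B(f,G)=\langle f',G'\rangle+\kappa\mathbf 1_{\{\theta=1\}}\big(f(0)G(0)+f(1)G(1)\big).
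\]
We recall the spectral theorem for this form (classical Sturm--Liouville theory, see e.g.\ \cite[Chapters 6 and 8]{Bre}). There is an orthonormal basis $(e_k)_{k\ge1}$ of $L^2$ made of smooth functions with $e_k''=-\lambda_ke_k$, $\lambda_k\ge0$, and
\begin{equation}\label{eq:bc}
\begin{cases}
e_k(0)=e_k(1)=0&\text{if }\theta<1,\\
e_k'(0)=\kappa e_k(0),\quad e_k'(1)=-\kappa e_k(1)&\text{if }\theta=1,\\
e_k'(0)=e_k'(1)=0&\text{if }\theta>1.
\end{cases}
\end{equation}
Writing $\hat f_k=\langle f,e_k\rangle$, one has
\begin{equation}\label{eq:form}
\mathcal V=\Big\{f\in L^2:\ \sum_k\lambda_k\hat f_k^2<\infty\Big\},\qquad
\mathcal B(f,G)=\sum_k\lambda_k\hat f_k\hat G_k .
\end{equation}
In this basis the three boundary problems take the same form. The following deterministic statement is proved in Appendix \ref{sec:pde}.

\begin{proposition}\label{prop:pde}
A measurable function $\rho:[0,T]\times[0,1]\to[0,1]$ is a weak solution if and only if
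\begin{equation}\label{eq:modes}
\langle\rho_t-\ini,e_k\rangle=-\lambda_k\int_0^t\langle\act(\rho_s)-\gamma,e_k\rangle\diff s
\qquad\text{for all }k\ge1,\ t\in[0,T].
\end{equation}
There is at most one such function.
\end{proposition}

\subsection{Dynkin's martingale and summation by parts}

For $F:\Omega_N\to\R$, the process
\[
M_t(F)=F(\eta(t))-F(\eta(0))-\int_0^tN^2\gene_NF(\eta(s))\diff s
\]
is a martingale. Its predictable quadratic variation is the time integral of the sum, over all transitions, of the rate times the squared increment of $F$ \cite[Appendix 1, Lemma 5.1]{KL}. Suppose that $F$ changes by at most $A/N^2$ under an exchange, and by at most $B/N$ under a boundary flip. Doob's inequality then gives, for any initial law,
\begin{equation}\label{eq:doob}
\E\Big[\sup_{t\le T}M_t(F)^2\Big]\le\frac{4T}{N}\big(A^2+2\kappa_NB^2\big).
\end{equation}

Let $\rho^N$, $h^N$ and $q^N$ be the step functions on $[0,1]$ equal to $\eta_x$, $h_x$ and $q_x$ on $[\frac xN,\frac{x+1}N)$, for the sites $x\in\Lambda_N$ at which these are defined, and to $0$ elsewhere. We add a subscript $t$ when they are evaluated at $\eta(t)$. If $1\le m\le n\le N-1$ and $G$ is of class $\mathcal C^3$ on $[\frac mN,\frac nN]$, then
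\begin{multline}\label{eq:sbp}
N\sum_{x=m}^{n-1}\Big[G\big(\tfrac{x+1}N\big)-G\big(\tfrac xN\big)\Big](h_x-h_{x+1})\\
=\int_{m/N}^{n/N}G''h^N\diff u+G'\big(\tfrac mN\big)h_m-G'\big(\tfrac nN\big)h_n+\cO\big(\|G\|_{\mathcal C^3}/N\big).
\end{multline}
Indeed, on the left-hand side the coefficient of $h_x$ is $N$ times a second difference of $G$ when $m<x<n$, and $N$ times a first difference at the two ends. Taylor's formula gives \eqref{eq:sbp}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Two consequences of Dynkin's formula}

Both lemmas below hold for arbitrary initial laws. Let $\iota_\eps(u)=\frac1{2\eps}e^{-|u|/\eps}$, which is an approximation of the identity.

\begin{lemma}[Linear equation and boundary conditions]\label{lem:linear}
For every $k\ge1$,
\[
D_N(k):=\sup_{t\le T}\Big|\langle\rho^N_t-\rho^N_0,e_k\rangle+\lambda_k\int_0^t\langle h^N_s-\gamma,e_k\rangle\diff s\Big|
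\]
tends to $0$ in probability as $N\to\infty$.
\end{lemma}

\begin{lemma}[Two-point identity in the bulk]\label{lem:quadratic}
Let $\psi\in\mathcal C_c^\infty((0,1))$. There is a constant $C_\psi$ such that, for every $\eps\in(0,1]$,
\[
\sup_{t\le T}\Big|\int_0^t\Big\{\big\langle\psi h^N_s,\iota_\eps*(\psi\rho^N_s)\big\rangle-\big\langle\psi^2,2\rho^N_s-1+q^N_s\big\rangle\Big\}\diff s\Big|\le C_\psi\eps+R_N(\psi,\eps),
\]
where $R_N(\psi,\eps)$ tends to $0$ in probability as $N\to\infty$.
\end{lemma}

\subsection{Passage to the limit}\label{sec:limit}

Under the assumptions of Theorem \ref{thm:main} the process stays in $\mathcal E_N$, so $q^N\equiv0$. Realize the processes for all $N$ on one probability space, and fix a countable set $\Psi\subset\mathcal C_c^\infty((0,1))$ which is dense in $L^2$. The countably many sequences
\begin{equation}\label{eq:errors}
\langle\rho^N_0-\ini,e_k\rangle,\qquad D_N(k),\qquad R_N(\psi,1/j)\qquad(k,j\ge1,\ \psi\in\Psi)
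\end{equation}
tend to $0$ in probability. By diagonal extraction, any subsequence of integers contains a subsequence $\mathcal S$ along which they all tend to $0$ almost surely. Fix an outcome for which they do. We claim that
\begin{quote}
\emph{every subsequence of $\mathcal S$ has a further subsequence along which $\rho^N_t$ converges weakly in $L^2$, for every $t\in[0,T]$, to the value at time $t$ of a weak solution.}
\end{quote}

Since $0\le h^N\le1$, we can extract a subsequence along which $h^N$ converges weakly in $L^2([0,T]\times[0,1])$ to some $g$ with $0\le g\le1$. As the first two terms in \eqref{eq:errors} vanish, $\langle\rho_t^N,e_k\rangle$ then converges for all $k$ and $t$. Since $0\le\rho_t^N\le1$, it follows that for every $t$ the sequence $\rho^N_t$ converges weakly to some $\rho_t$ with values in $[0,1]$,\footnote{The function $(t,u)\mapsto\int_0^u\rho_t=\lim_N\int_0^u\rho^N_t$ is measurable, so $\limsup_n n\int_u^{u+1/n}\rho_t$ is a jointly measurable version of $\rho_t(u)$.} and that
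\begin{equation}\label{eq:limitlinear}
\langle\rho_t-\ini,e_k\rangle=-\lambda_k\int_0^t\langle g_s-\gamma,e_k\rangle\diff s .
\end{equation}

Let $\psi\in\Psi$ and $\eps=1/j$. The functions $\iota_\eps*(\psi\rho^N_s)(u)$ are uniformly bounded and converge to $\iota_\eps*(\psi\rho_s)(u)$ at every point $(s,u)$. They thus converge strongly in $L^2([0,T]\times[0,1])$, and can be paired with the weakly convergent sequence $h^N$. Lemma \ref{lem:quadratic} gives
\[
\Big|\int_0^t\Big\{\big\langle\psi g_s,\iota_\eps*(\psi\rho_s)\big\rangle-\langle\psi^2,2\rho_s-1\rangle\Big\}\diff s\Big|\le C_\psi\eps .
\]
Letting $j\to\infty$, we obtain $\int_0^t\langle\psi^2,g_s\rho_s-2\rho_s+1\rangle\diff s=0$ for all $t$ and all $\psi\in\Psi$. By density this extends to all $\psi\in L^2$, in particular to indicators of intervals. Hence
\[
g\rho=2\rho-1\qquad\text{almost everywhere.}
\]
As $g\rho\ge0$, this forces $\rho\ge\frac12$ and $g=\act(\rho)$. So \eqref{eq:limitlinear} is \eqref{eq:modes}, and the claim follows from Proposition \ref{prop:pde}.

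In particular a weak solution $\rho$ exists. It is unique by Proposition \ref{prop:pde}, so it depends neither on the outcome nor on the subsequences. The claim therefore shows that $\langle\rho^N_t,G\rangle\to\langle\rho_t,G\rangle$ almost surely along $\mathcal S$. Since $\mathcal S$ was extracted from an arbitrary subsequence, the whole sequence converges in probability. Finally $\langle\rho^N,G\rangle=\frac1N\sum_xG(\frac xN)\eta_x+o(1)$ for continuous $G$, which proves \eqref{eq:hdl}. \qed

\section{Fixing the boundary conditions: Proof of Lemma \ref{lem:linear}}\label{sec:linear}

Write $e=e_k$ and $\lambda=\lambda_k$. We choose a test function $G=e+p_N$, with $p_N$ affine and tending to $0$ in $\mathcal C^1$, such that
\begin{equation}\label{eq:matching}
\kappa_NG\big(\tfrac1N\big)\longrightarrow e'(0),\qquad \kappa_NG\big(\tfrac{N-1}N\big)\longrightarrow-e'(1).
\end{equation}
If $\theta\ge1$, then $p_N=0$ works by \eqref{eq:bc}. If $\theta<1$, we define $p_N$ by requiring equality in \eqref{eq:matching}. Its values at $\frac1N$ and $\frac{N-1}N$ tend to $0$, as needed, because $\kappa_N\to\infty$ and $e(0)=e(1)=0$.

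Let $F(\eta)=\frac1N\sum_{x\in\Lambda_N}G(\frac xN)\eta_x=\langle\rho^N,e\rangle+o(1)$. By \eqref{eq:gradient},
\begin{multline*}
N^2\gene_NF=N\sum_{x=1}^{N-2}\Big[G\big(\tfrac{x+1}N\big)-G\big(\tfrac xN\big)\Big](h_x-h_{x+1})\\
+\kappa_NG\big(\tfrac1N\big)(\alpha-h_1)+\kappa_NG\big(\tfrac{N-1}N\big)(\beta-h_{N-1}).
\end{multline*}
By \eqref{eq:sbp}, the first term is $\langle h^N,e''\rangle+e'(0)h_1-e'(1)h_{N-1}+o(1)$. Thanks to \eqref{eq:matching}, the terms in $h_1$ and $h_{N-1}$ cancel up to $o(1)$, and
\[
N^2\gene_NF=-\lambda\langle h^N,e\rangle+\alpha e'(0)-\beta e'(1)+o(1).
\]
In each of the three regimes, \eqref{eq:bc} and the definition of $\gamma$ (through \eqref{eq:slope} when $\theta=1$) give
\[
\lambda\langle\gamma,e\rangle=-\langle\gamma,e''\rangle=\big[\gamma'e-\gamma e'\big]_0^1=\alpha e'(0)-\beta e'(1).
\]
Thus $N^2\gene_NF=-\lambda\langle h^N-\gamma,e\rangle+o(1)$, and $D_N(k)\le\sup_{t\le T}|M_t(F)|+o(1)$. Now apply \eqref{eq:doob} with $A=\|G'\|_\infty$ and $B=|G(\frac1N)|\vee|G(\frac{N-1}N)|$. The quantities $A$, $B$ and $\kappa_NB$ are bounded in $N$, so the right-hand side of \eqref{eq:doob} is $\cO(1/N)$. \qed

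\section{Two-point identity in the bulk: Proof of Lemma \ref{lem:quadratic}}\label{sec:quadratic}

In this section the constants in $\cO(\cdot)$ depend only on $\psi$, while the terms $o(1)$ may also depend on $\eps$. We take $N$ so large that $\psi$ is supported in $(\frac2N,1-\frac2N)$. Consider the symmetric kernel and the quadratic function
\[
K(u,v)=\eps^2\psi(u)\psi(v)\,\iota_\eps(u-v),\qquad
F(\eta)=\frac1{N^2}\sum_{1\le x<y\le N-1}K\big(\tfrac xN,\tfrac yN\big)\eta_x\eta_y .
\]
Both are $\cO(\eps)$, and $K$ has Lipschitz constant $\cO(1)$. The function $K(\cdot,v)$ is smooth on $[0,v]$ and on $[v,1]$, with $\mathcal C^3$ norms bounded uniformly in $v$ for fixed $\eps$. Since $\eps\iota_\eps'(u)=-\mathrm{sgn}(u)\iota_\eps(u)$ for $u\ne0$, we have
\begin{equation}\label{eq:kernel}
\begin{aligned}
\partial_u^2K(u,v)&=\big[\psi(u)\psi(v)+\cO(\eps)\big]\iota_\eps(u-v)\qquad(u\neq v),\\
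\partial_uK(v^\pm,v)&=\mp\tfrac12\psi(v)^2+\cO(\eps).
\end{aligned}
\end{equation}

Boundary flips do not change $F$. An exchange between $x$ and $x+1$ does not change $\eta_x\eta_{x+1}$, so
\begin{equation}\label{eq:increment}
F(\eta^{x,x+1})-F(\eta)=\frac{\eta_x-\eta_{x+1}}{N^2}\sum_{y\ne x,x+1}\Big[K\big(\tfrac{x+1}N,\tfrac yN\big)-K\big(\tfrac xN,\tfrac yN\big)\Big]\eta_y .
\end{equation}
Multiplying by $N^2c_{x,x+1}$, summing over $x$ and using \eqref{eq:gradient}, we get
\[
N^2\gene_NF=\frac1N\sum_{y=2}^{N-2}\eta_yS_y,\qquad
S_y=N\sum_{\substack{1\le x\le N-2\\ x\ne y-1,\,y}}\Big[K\big(\tfrac{x+1}N,\tfrac yN\big)-K\big(\tfrac xN,\tfrac yN\big)\Big](h_x-h_{x+1}).
\]
Apply \eqref{eq:sbp} to $G=K(\cdot,\frac yN)$, once with $(m,n)=(1,y-1)$ and once with $(m,n)=(y+1,N-1)$. The end terms at $1$ and $N-1$ vanish, and \eqref{eq:kernel} gives
\[
S_y=\psi\big(\tfrac yN\big)\,\big(\iota_\eps*(\psi h^N)\big)\big(\tfrac yN\big)-\psi\big(\tfrac yN\big)^2\,\frac{h_{y-1}+h_{y+1}}2+\cO(\eps)+o(1).
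\]
We now use \eqref{eq:contact}, in the form
\[
\eta_y\,\frac{h_{y-1}+h_{y+1}}2=\frac{\eta_{y-1}+2\eta_y+\eta_{y+1}}2-1+\frac{q_{y-1}+q_y}2 .
\]
For fixed $\eps$, the functions $\psi^2$ and $\psi\cdot(\iota_\eps*(\psi h^N))$ are Lipschitz, uniformly in $N$ and $\eta$. Shifting indices by one and replacing the sums over $y$ by integrals therefore costs $o(1)$. As $\iota_\eps$ is even, we arrive at
\[
N^2\gene_NF=\big\langle\psi h^N,\iota_\eps*(\psi\rho^N)\big\rangle-\big\langle\psi^2,2\rho^N-1+q^N\big\rangle+\cO(\eps)+o(1).
\]
On the other hand,
\[
\int_0^tN^2\gene_NF(\eta(s))\diff s=F(\eta(t))-F(\eta(0))-M_t(F)=\cO(\eps)-M_t(F).
\]
The increments \eqref{eq:increment} are $\cO(N^{-2})$, so \eqref{eq:doob} applies with $A=\cO(1)$ and $B=0$. The lemma follows, with $R_N(\psi,\eps)=\sup_{t\le T}|M_t(F)|+o(1)$. \qed

\section{Non-ergodic initial states: Proof of Theorem \ref{thm:stefan}}\label{sec:stefan}

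Ergodicity was used only to discard $q^N$ in Section \ref{sec:limit}. We repeat that argument, extracting also a weak limit $q\ge0$ of $q^N$ in $L^2([0,T]\times[0,1])$. We obtain \eqref{eq:limitlinear} and
\[
g\rho=2\rho-1+q\qquad\text{almost everywhere.}
\]
It suffices to prove that $gq=0$. Indeed, where $g>0$ we then have $g=\act(\rho)$ as before, and where $g=0$ we have $\rho=\frac{1-q}2\le\frac12$, so that again $g=\act(\rho)$.

As is customary for Stefan problems \cite{Duv}, we integrate in time: let $W^N_t=\int_0^th^N_s\diff s$ and $W_t=\int_0^tg_s\diff s$. If $q_y(\eta(t))=1$, then by Section \ref{sec:ergodic} the site $y$ has been empty throughout $[0,t]$. Hence
\begin{equation}\label{eq:never}
q_y(\eta(t))\int_0^th_y(\eta(s))\diff s=0 .
\end{equation}
With the notation of Section \ref{sec:quadratic}, let $F_y(\eta)=\frac1N\sum_xK(\frac xN,\frac yN)\eta_x=\cO(\eps)$. By \eqref{eq:gradient}, \eqref{eq:kernel}, and \eqref{eq:sbp} with $(m,n)=(1,y)$ and $(y,N-1)$,
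\[
N^2\gene_NF_y=\psi\big(\tfrac yN\big)\,\big(\iota_\eps*(\psi h^N)\big)\big(\tfrac yN\big)-\psi\big(\tfrac yN\big)^2h_y+\cO(\eps)+o(1).
\]
Integrate this over $[0,t]$ and multiply by $q_y(\eta(t))$, which removes the second term by \eqref{eq:never}. Averaging over $y$ and integrating over $t$, we find
\begin{equation}\label{eq:qW}
\Big|\int_0^T\big\langle\psi q^N_t,\iota_\eps*(\psi W^N_t)\big\rangle\diff t\Big|\le C'_\psi\eps+R'_N(\psi,\eps),
\end{equation}
where $R'_N(\psi,\eps)=\frac TN\sum_y\sup_{t\le T}|M_t(F_y)|+o(1)$. This tends to $0$ in probability, because \eqref{eq:doob} applies to each $F_y$ with $A=\cO(1)$ and $B=0$. We may thus include the $R'_N(\psi,1/j)$ in the list \eqref{eq:errors} from the start.

The weak convergence of $h^N$ implies that $\iota_\eps*(\psi W^N_t)(u)$ converges boundedly to $\iota_\eps*(\psi W_t)(u)$ at every point $(t,u)$. Letting $N\to\infty$ and then $\eps=1/j\to0$ in \eqref{eq:qW} gives $\int_0^T\langle\psi^2,q_tW_t\rangle\diff t=0$ for all $\psi\in\Psi$. Since $qW\ge0$, we get $qW=0$ almost everywhere. Finally, for each $u$ the set $\{t:W_t(u)=0\}$ is an interval starting at $0$, on which $g_t(u)=0$ for almost every $t$. Hence $gq=0$ almost everywhere. \qed

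\appendix

\section{Weak solutions: Proof of Proposition \ref{prop:pde}}\label{sec:pde}

The arguments below are classical in nature. Uniqueness is Oleinik's argument (see \cite[Section 5.3]{Vaz}; it is used in \cite{DES} for the Dirichlet case), written in the basis $(e_k)$. The energy estimate combines time averages with convexity, as in \cite{AL}.

Both rest on one identity. Let $r$ and $w$ be bounded measurable functions on $[t_0,t_1]\times[0,1]$ whose coefficients satisfy $\hat r_k(s)=-\lambda_k\int_{t_0}^s\hat w_k$ for all $k$ and $s$. By Parseval's formula,
\begin{equation}\label{eq:parseval}
-\int_{t_0}^{t_1}\langle r_s,w_s\rangle\diff s
=\sum_k\lambda_k\int_{t_0}^{t_1}\hat w_k(s)\Big(\int_{t_0}^s\hat w_k\Big)\diff s
=\frac12\sum_k\lambda_k\Big(\int_{t_0}^{t_1}\hat w_k\Big)^2 .
\end{equation}

\subsection{Uniqueness}

If $\rho$ and $\tilde\rho$ satisfy \eqref{eq:modes}, apply \eqref{eq:parseval} on $[0,T]$ to $r=\rho-\tilde\rho$ and $w=\act(\rho)-\act(\tilde\rho)$. It shows that the integral of $rw$ is non-positive. But $rw\ge0$ because $\act$ is non-decreasing, so $rw=0$ almost everywhere. As $r=0$ implies $w=0$, we have $w=0$ almost everywhere. Then \eqref{eq:modes} gives $\rho_t=\tilde\rho_t$ for every $t$.

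\subsection{Energy estimate}\label{sec:energy}

Let $\rho$ satisfy \eqref{eq:modes}, and set $w=\act(\rho)-\gamma$. We show that $w\in L^2([0,T],\mathcal V)$. Define
\[
\Phi(t)=\int_0^1\int_0^{\rho_t(u)}\big(\act(z)-\gamma(u)\big)\diff z\diff u\in[-1,1].
\]
Since $\act$ is non-decreasing, $\langle\rho_t-\rho_s,w_s\rangle\le\Phi(t)-\Phi(s)$. Applying \eqref{eq:parseval} on $[t,t+\tau]\subset[0,T]$ with $r_s=\rho_s-\rho_t$, we get
\[
\frac12\sum_k\lambda_k\Big(\int_t^{t+\tau}\hat w_k\Big)^2\le\int_0^\tau\big(\Phi(t)-\Phi(t+\sigma)\big)\diff\sigma .
\]
We integrate over $t\in[0,T-\tau]$. As
\[
\int_0^{T-\tau}\big(\Phi(t)-\Phi(t+\sigma)\big)\diff t=\int_0^\sigma\Phi-\int_{T-\tau}^{T-\tau+\sigma}\Phi\le2\sigma,
\]
this yields
\[
\sum_k\lambda_k\int_0^{T-\tau}\Big(\frac1\tau\int_t^{t+\tau}\hat w_k\Big)^2\diff t\le2 .
\]
Let $\tau\to0$. By Lebesgue's differentiation theorem and Fatou's lemma, $\sum_k\lambda_k\int_0^T\hat w_k^2\le2$. In view of \eqref{eq:form}, $w\in L^2([0,T],\mathcal V)$.

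\subsection{Equivalence of the two formulations}

Keep the notation $w=\act(\rho)-\gamma$. The condition $w\in L^2([0,T],\mathcal V)$ says exactly that $a\in L^2([0,T],\mathcal H^1)$ and, if $\theta<1$, that the Dirichlet boundary conditions hold. Under this condition, an integration by parts turns the identity required in Definition \ref{def:weak} into
\begin{equation}\label{eq:variational}
I_t(G)=-\int_0^t\mathcal B(w_s,G_s)\diff s .
\end{equation}
Indeed, if $\theta\ne1$, then $\langle\gamma',\partial_uG_s\rangle=0$, and both $-\mathcal B(w_s,G_s)$ and the integrand in Definition \ref{def:weak} equal $-\langle\partial_ua_s,\partial_uG_s\rangle$. If $\theta=1$, then by \eqref{eq:slope} both equal
\[
-\langle\partial_ua_s,\partial_uG_s\rangle+\kappa\big(\alpha-a_s(0)\big)G_s(0)+\kappa\big(\beta-a_s(1)\big)G_s(1).
\]

Suppose that $\rho$ is a weak solution. The time-independent test functions of Definition \ref{def:weak} are dense in $\mathcal V$, so \eqref{eq:variational} holds for $G=e_k$. This is \eqref{eq:modes}.

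Conversely, suppose that \eqref{eq:modes} holds. Then $w\in L^2([0,T],\mathcal V)$ by Section \ref{sec:energy}, and each $\hat\rho_k$ is absolutely continuous with derivative $-\lambda_k\hat w_k$. For any test function $G$ of Definition \ref{def:weak}, the product rule gives
\[
\hat\rho_k(t)\hat G_k(t)-\langle\ini,e_k\rangle\hat G_k(0)-\int_0^t\hat\rho_k\,\partial_s\hat G_k\diff s=-\int_0^t\lambda_k\hat w_k\hat G_k\diff s .
\]
We may sum over $k$, since $w$ and $G$ both belong to $L^2([0,T],\mathcal V)$. By Parseval's formula and \eqref{eq:form}, the result is \eqref{eq:variational}. Hence $\rho$ is a weak solution. \qed

\end{document}
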